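\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wt}{\widetilde}
\newcommand{\pO}{{\partial\Omega}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
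\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[High-contrast resonators at resonance]{Periodic High-Contrast Subwavelength Resonators at Resonance: Weyl Law, Lifetimes and Effective Impedance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider scattering by a bounded array of high-contrast resonators with period $\eps$, at the frequencies where the homogenized coefficient has a pole. We show that of order $\eps^{-d}$ scattering resonances gather at such a frequency, we locate each of them, and we prove a Weyl law at all scales. This settles a conjecture of Du, Fu and Jing. We then determine how the radiation loss is distributed among these resonances. The total width of those within distance $\delta\gg\eps^2$ of the pole is asymptotic to an explicit multiple of $\delta^{3/2}$. At the scale $\delta\sim\eps^2$ it is described by a half-space problem, and most of the widths are $O(\eps^{d+3})$. The same half-space problem gives the effective model inside the resonant band, which is an impedance condition on the surface of the array. The impedance condition and the law of the widths are also proved for bubbly crystals with a fixed volume fraction.

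\smallskip
\noindent{\bf Mathematics subject classification (MSC 2020)}: 35B27, 35B34, 35P20, 35P25
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many metamaterials are arrays of small resonators. Their unusual properties, such as a very large or a negative effective permeability \cite{Pendry}, appear near the frequency at which the resonators are excited. This is also the frequency at which it is hardest to justify an effective description.

The standard scalar model is the equation $(\nabla\cdot A_\eps\nabla+k^2)u_\eps=0$ in $\R^d$, where $A_\eps=\eps^2$ in an $\eps$-periodic family of inclusions that fills a bounded domain $\Omega$, and $A_\eps=1$ elsewhere. Its homogenized limit \cite{Zhikov,BF} contains an effective permeability $\mu_0^k$. This function has a pole at $k=\lambda$ whenever $\lambda^2$ is a Dirichlet eigenvalue of the inclusion with an eigenfunction of nonzero mean. Du, Fu and Jing \cite{DFJ} recently proved convergence rates for the scattered wave and for the scattering resonances at a fixed distance from these poles. At the poles, they conjectured that the number of resonances tends to infinity. They also asked for an effective theory of densely distributed bubbles.

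The two questions share one difficulty. Just below $\lambda$, the wavelength inside the composite is of order $(\lambda^2-k^2)^{1/2}$. When $\lambda^2-k^2$ is of order $\eps^2$, it is comparable to the period, so there is no separation of scales in the bulk. Moreover, this window of length $\eps^2$ turns out to contain of order $\eps^{-d}$ resonances, too closely packed to be treated one at a time.

This paper describes the scatterer in that regime. We count and locate all the resonances near $\lambda$, we find the limiting distribution of their radiation losses, and we derive the model that replaces the homogenized equation. In this model the composite is a sound-soft obstacle, corrected by a frequency-dependent impedance of order $\eps$. The imaginary part of the impedance is the density of the resonance widths. The main idea is that all of this can be read off from the band gap $k>\lambda$, where the problem is coercive and the field lives in a thin boundary layer. A factorization of the scattering determinant, uniform in $\eps$, transfers the information across the pole.

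The paper is organized as follows. Section \ref{sec:setup} contains the set-up, the main results and a comparison with the literature. In Section \ref{sec:red}, we reduce the scattering problem to a matrix problem. Section \ref{sec:layer} is devoted to the boundary layer. In Section \ref{sec:res}, we prove the results on the resonances. Section \ref{sec:far} treats the far-field pattern and bubbly media, and Section \ref{sec:concl} lists what remains open. The appendices contain the lemmas on holomorphic functions and dissipative matrices.

\section{Problem set-up and main results}\label{sec:setup}

\subsection{Geometry set-up and the scattering problem}

We use the geometry of \cite{DFJ}. Let $d\ge2$ and $Y=(0,1)^d$. The inclusion $D\Subset Y$ is a $C^{1,\alpha}$ domain with connected boundary, and $Y^*:=Y\setminus\overline D$. The composite occupies a bounded Lipschitz domain $\Omega$ with outer normal $\bn$. We assume that $\R^d\setminus\overline\Omega$ is connected, as is done implicitly in the proof of \cite[Theorem 4.1]{DFJ}. Put
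\[
J_\eps:=\{\bm\in\Z^d:\eps(Y+\bm)\subset\Omega\},\qquad D_\eps:=\bigcup_{\bm\in J_\eps}\eps(D+\bm),\qquad N_\eps:=\#J_\eps\sim|\Omega|\eps^{-d}.
\]
Let $L_\eps:=\nabla\cdot A_\eps\nabla$, with $A_\eps=\eps^2$ in $D_\eps$ and $A_\eps=1$ elsewhere. For $\omega\in S^{d-1}$, the total field solves
\begin{equation}\label{eq:main}
(L_\eps+z^2)u_\eps=0\quad\text{in }\R^d,\qquad u_\eps-e^{\ii z\omega\cdot x}\ \text{ outgoing}.
\end{equation}
We write $z=k$ when the frequency is real. The far-field pattern $u_\eps^\infty(\theta,\omega)$ is the coefficient of $e^{\ii z|x|}|x|^{(1-d)/2}$ in the scattered wave in the direction $\theta$. The scattering resonances are the poles of the outgoing resolvent of $L_\eps$. They are counted with algebraic multiplicity (see Section \ref{sec:matrix}). We work near positive frequencies, so the parity of $d$ plays no role.

Fix $\lambda>0$ such that $\lambda^2$ is a Dirichlet eigenvalue of $-\Delta$ in $D$. Let $m$ be its multiplicity, and let $\varphi_1,\dots,\varphi_m$ be real orthonormal eigenfunctions. We assume that
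\[
\beta:=\lambda^4\sum_{i=1}^m\Big(\int_D\varphi_i\Big)^2>0 .
\]
In the notation of \cite{DFJ} this means $\lambda\in\Sigma_{D,1}$. It always holds for the first eigenvalue. The homogenized equation in $\Omega$ is $\nabla\cdot A_0\nabla u+k^2\mu_0^ku=0$, where
\[
A_0\xi\cdot\xi=\min_{v\text{ periodic}}\int_{Y^*}|\xi+\nabla v|^2,\qquad k^2\mu_0^k=\frac{\beta}{\lambda^2-k^2}+O(1)\quad\text{as }k\to\lambda .
\]
Our spectral parameter is the detuning $\sigma:=z^2-\lambda^2$.

Let $U(\cdot,\omega)$ be the total field for the sound-soft obstacle $\Omega$ at the frequency $z$, and let $U^\infty$ be its far-field pattern. Put $g_\omega:=\partial_\bn U(\cdot,\omega)\in L^2(\pO)$ and
\begin{equation}\label{eq:W}
c_d:=\frac{\ii}{2z}\Big(\frac{z}{2\pi\ii}\Big)^{\frac{d-1}2},\qquad \varkappa:=\frac{z^{d-2}}{4(2\pi)^{d-1}},\qquad W(x,k^2):=\varkappa\int_{S^{d-1}}|g_\omega(x)|^2\,d\omega .
\end{equation}
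By unique continuation, $g_\omega\not\equiv0$, and hence $W\not\equiv0$.

\subsection{Capacitance matrix and the half-space problem}\label{sec:static}

The resonant modes interact with the background through the functionals
\[
\Gamma_Yu:=\Big(\int_{\partial D}u\,\partial_\bn\varphi_i\,dS\Big)_{i=1}^m,\qquad
\Gamma u:=\big(\eps^{d/2}\,\Gamma_Y[u(\eps(\cdot+\bm))]\big)_{\bm\in J_\eps}\in\C^{mN_\eps}.
\]
Note that $|\Gamma_Y1|^2=\beta$. Formally, eliminating the field in the inclusions adds the term $\sigma^{-1}|\Gamma u|^2$ to the Dirichlet energy of the background. This leads to three static problems.

\emph{The finite array.} Fix a ball $B\supset\overline\Omega$, and let
\[
V:=\{u\in H^1(B\setminus\overline{D_\eps}):u|_{\partial B}=0\},\qquad a(u,v):=\int_{B\setminus\overline{D_\eps}}\nabla u\cdot\nabla v .
\]
The capacitance matrix is the real positive-definite matrix $\cC$ given by
\[
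\cC c\cdot\overline c:=\min\{a(u,\overline u):u\in V,\ \Gamma u=c\}.
\]
We denote the eigenvalues of $\cC^{-1}$ by $t_1\le\dots\le t_{mN_\eps}$.

\emph{The infinite array.} For $\theta\in[-\pi,\pi]^d$, define the Hermitian $m\times m$ matrix $\widehat\cC(\theta)$ by letting $\widehat\cC(\theta)c\cdot\overline c$ be the minimum of $\int_{Y^*}|\nabla u|^2$ over the $\theta$-quasi-periodic functions with $\Gamma_Yu=c$. Let $\kappa_1(\theta)\le\dots\le\kappa_m(\theta)$ be its eigenvalues, and put
\[
\cN(t):=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\#\{i:\kappa_i(\theta)<1/t\}\,d\theta,\qquad t>0 .
\]

\emph{The half-space.} For $n\in S^{d-1}$ and $\xi\in\R^d$, let $\Pi:=\{y:(y-\xi)\cdot n<0\}$. Let $J_\Pi$ be the set of $\bm$ with $Y+\bm\subset\Pi$, and let $D_\Pi$ be the union of the corresponding sets $D+\bm$. For $s,\eta>0$, let $w=w^\eta_{n,\xi}$ be the uniformly locally $H^1$ function on $\R^d\setminus\overline{D_\Pi}$ such that
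\begin{equation}\label{eq:half}
\int_{\R^d\setminus\overline{D_\Pi}}(\nabla w\cdot\nabla v+\eta^2wv)+\frac1s\sum_{\bm\in J_\Pi}\Gamma_Y[w(\cdot+\bm)]\cdot\Gamma_Y[v(\cdot+\bm)]=\int_{\partial\Pi}v\,dS
\end{equation}
for all $v\in H^1$ with bounded support. It is continuous near $\partial\Pi$. We define the impedance by
\begin{equation}\label{eq:ell}
\ell(n,s):=\lim_{\eta\to0}\ell^\eta(n,s),\qquad \ell^\eta(n,s):=\int_Yw^\eta_{n,\xi}(\xi)\,d\xi .
\end{equation}
Theorem \ref{thm:wall} shows that the limit exists and has the form
\begin{equation}\label{eq:nu}
\ell(n,s)=\ell(n,0)+\int\frac{s}{s+t}\,\nu_n(dt),
\end{equation}
where $\nu_n$ is a nonzero positive measure on $[c_0,\infty)$ and $c_0>0$. This formula extends $\ell(n,\cdot)$ holomorphically to $\C\setminus(-\infty,-c_0]$.

We call $n$ rational if it is a multiple of an integer vector. In that case $\Z^d\cdot n=p_n\Z$ with $0<p_n\le1$. At the finest scale we use the following condition.
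\begin{itemize}
\item[(G)] For almost every $x\in\pO$, either $\bn(x)$ is not rational, or $\pO$ is flat near $x$.
\end{itemize}
It holds for polyhedra, for convex domains and for piecewise analytic domains. The position of a rational facet relative to the lattice is recorded by
\[
\zeta_\eps(x):=p_n\Big(\Big\{\frac{x\cdot n}{\eps p_n}\Big\}-\frac12\Big)\quad\text{if }n=\bn(x)\text{ is rational},\qquad \zeta_\eps(x):=0\quad\text{otherwise},
\]
where $\{\cdot\}$ is the fractional part.

\subsection{Main results}

Unless stated otherwise, constants depend only on $D$, $\lambda$, $\Omega$ and $B$. For a small $\delta_0>0$, we list the resonances near $\lambda$ that satisfy $|\Re\sigma|\le\delta_0$ and $|\Im\sigma|\le\delta_0$ as
\[
z_j^2=\lambda^2-\tau_j-\ii\gamma_j,\qquad \tau_1\le\tau_2\le\dots\le\tau_{j_\eps}.
\]
We call $\gamma_j$ the width of $z_j$. It is comparable to the inverse lifetime $|\Im z_j|$.

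\begin{theorem}\label{thm:count}
There exist $\delta_0,\eps_0,c,C>0$ such that the following holds for $\eps<\eps_0$. We have $mN_\eps-C\le j_\eps\le mN_\eps$, and
\begin{equation}\label{eq:match}
\tau_j\ge c\eps^2,\qquad \gamma_j>0,\qquad |z_j^2-(\lambda^2-t_j)|\le Ct_j^{3/2}\qquad\text{for all }j\le j_\eps .
\end{equation}
Moreover, for $c\eps^2/2\le\delta\le\delta_0$ and $\eta:=C\delta^{1/5}$,
\begin{equation}\label{eq:weyl}
\frac{|\Omega|}{\eps^d}\,\cN\Big(\frac{e^{\eta}\delta}{\eps^2}\Big)-\eta\,\delta^{-d/2}\le\#\{j:\tau_j>\delta\}\le\frac{|\Omega|}{\eps^d}\,\cN\Big(\frac{e^{-\eta}\delta}{\eps^2}\Big)+\eta\,\delta^{-d/2}.
\end{equation}
In particular, if $\delta\to0$ and $\delta/\eps^2\to\infty$, and $v_d$ is the volume of the unit ball, then
\begin{equation}\label{eq:weyl2}
\#\{j:\tau_j>\delta\}\sim\frac{v_d\,|\Omega|}{(2\pi)^d\sqrt{\det A_0}}\Big(\frac\beta\delta\Big)^{d/2}.
\end{equation}
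\end{theorem}

By \eqref{eq:weyl2}, each interval $(\delta,2\delta]$ with $\delta$ small and $\delta/\eps^2$ large contains some $\tau_j$. The number of disjoint such intervals tends to infinity. This proves the conjecture in \cite[Remark 7]{DFJ}; the points $-\lambda$ follow by the symmetry $z\mapsto-\overline z$.

\begin{corollary}
For every $r>0$, the number of distinct resonances of $L_\eps$ in $\{|z-\lambda|<r\}$ tends to infinity as $\eps\to0$.
\end{corollary}

The next theorem is our main result on the resonances.

\begin{theorem}\label{thm:width}
For $\eps<\eps_0$ and all $\delta>0$, we have $\sum_{\tau_j\le\delta}\gamma_j\le C\delta^{3/2}$. Furthermore:
\begin{enumerate}
\item If $\delta\to0$ and $\delta/\eps^2\to\infty$, then
\begin{equation}\label{eq:32}
\sum_{\tau_j\le\delta}\gamma_j\sim\frac{2\,\delta^{3/2}}{3\pi}\int_\pO\frac{W(x,\lambda^2)}{\sqrt{\beta A_0\bn\cdot\bn}}\,dS(x).
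\end{equation}
\item If \textup{(G)} holds, then for every $f\in C_c([0,\infty))$,
\begin{equation}\label{eq:critwidth}
\lim_{\eps\to0}\frac1{\eps^3}\sum_j\gamma_j\,f\Big(\frac{\tau_j}{\eps^2}\Big)=\int_\pO W(x,\lambda^2)\int t\,f(t)\,\nu_{\bn(x)}(dt)\,dS(x).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Fix a large $t$. By Theorem \ref{thm:count}, all but a fraction $O(t^{-d/2})$ of the resonances satisfy $\tau_j\le t\eps^2$. By \eqref{eq:32}, their mean width is comparable to $t^{3/2}\eps^{d+3}$. Markov's inequality then shows that, for each $\kappa>0$, all but a fraction $\kappa$ of the resonances have lifetime at least $c_\kappa\eps^{-d-3}$.
\end{remark}

We now turn to the scattered wave. For $b\in L^\infty(\pO)$, put
\[
\mathcal F[b](\theta,\omega):=c_d\int_\pO b\,g_\omega\,g_{-\theta}\,dS .
\]
Formally, $h\mathcal F[b]$ is the first-order change in the far-field pattern when the Dirichlet condition is replaced by the impedance condition $u=hb\,\partial_\bn u$.

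\begin{theorem}\label{thm:far}
Let $\theta,\omega\in S^{d-1}$. Evaluate $u_\eps^\infty$ and $U^\infty$ at $z^2=\lambda^2+h^2s$, and $\mathcal F$ at $z=\lambda$.
\begin{enumerate}
\item If $h\to0$ and $h/\eps\to\infty$, then $h^{-1}(u_\eps^\infty-U^\infty)-\mathcal F\big[\sqrt{s/(\beta A_0\bn\cdot\bn)}\,\big]\to0$.
\item If $h=\eps\to0$ and \textup{(G)} holds, then $\eps^{-1}(u_\eps^\infty-U^\infty)-\mathcal F[\ell(\bn,s)+\zeta_\eps]\to0$.
\end{enumerate}
Both limits hold locally uniformly for $s\in\C\setminus(-\infty,0]$. They also hold in the sense of distributions in $s\in\R$, with the impedances evaluated at $s+\ii0$. In addition, for $\eps<\eps_0$:
\begin{enumerate}
\item[(3)] If $\eps^2\le\delta\le\delta_0$, then $\delta^{-1}\int_{-\delta}^\delta\|(u_\eps^\infty-U^\infty)(\cdot,\omega)\|^2_{L^2(S^{d-1})}\,d\sigma\le C\delta^{1/2}$.
\item[(4)] For each $j\le j_\eps$, there is a real $k$ with $|k^2-z_j^2|\le C\tau_j^{3/2}$ at which $\|u_\eps^\infty-U^\infty\|_{L^2(S^{d-1}\times S^{d-1})}\ge c$.
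\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) says that the effective model at resonance is the exterior Helmholtz equation with the boundary condition
\[
u=\eps\Big(\ell\Big(\bn,\frac{k^2-\lambda^2}{\eps^2}+\ii0\Big)+\zeta_\eps\Big)\partial_\bn u\qquad\text{on }\pO .
\]
By \eqref{eq:nu}, $\Im\ell(n,-t+\ii0)\,dt=\pi t\,\nu_n(dt)$. Thus the effective wall absorbs energy although the medium is lossless, and by \eqref{eq:critwidth} the absorption is the density of the widths. Part (4) shows that the convergence cannot be uniform for $s<0$.
\end{remark}

Our last result concerns bubbles with a fixed volume fraction. Let $A^{\rm b}_\eps=\eps^{-2}$ in $D_\eps$ and $A_\eps^{\rm b}=1$ elsewhere, and replace the equation in \eqref{eq:main} by
\begin{equation}\label{eq:bubble}
\nabla\cdot A^{\rm b}_\eps\nabla u_\eps+EA^{\rm b}_\eps u_\eps=0,\qquad E=z^2 .
\end{equation}
The density and the bulk modulus of the bubbles are both $\eps^2$, so that their Minnaert frequency is of order one. Define $\ell^{\rm b}$ and $\nu_n^{\rm b}$ by \eqref{eq:half}--\eqref{eq:nu} with two changes. The functions $w$ and $v$ belong to $H^1_{\rm loc}(\R^d)$ and are constant on each inclusion, and $\Gamma_Yu:=|D|^{-1/2}\int_Du$.

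\begin{theorem}\label{thm:bubble}
Assume \textup{(G)}. For the equation \eqref{eq:bubble}, as $\eps\to0$,
\[
\eps^{-1}(u_\eps^\infty-U^\infty)-\mathcal F\big[\ell^{\rm b}(\bn,-1/E+\ii0)+\zeta_\eps\big]\to0
\]
in the sense of distributions in $E\in(0,\infty)$, where $\mathcal F$ is evaluated at $z=\sqrt E$. Moreover, there is a complex neighborhood of $(0,\infty)$, independent of $\eps$, in which the resonances $E_j$ satisfy
\[
\lim_{\eps\to0}\frac1\eps\sum_j|\Im E_j|\,f(\Re E_j)=\int_\pO\int W(x,1/t)\,f(1/t)\,\frac{\nu^{\rm b}_{\bn(x)}(dt)}{t}\,dS(x)
\]
for every $f\in C_c((0,\infty))$.
\end{theorem}

\subsection{Relation to previous works}

The closest work is \cite{DFJ}, which treats the same scatterer at a fixed distance from $\Sigma_{D,1}$. For the self-adjoint operator that is periodic in all of $\R^d$, Hempel and Lienau \cite{HL} and Friedlander \cite{Fr} studied the concentration of the density of states at the Dirichlet eigenvalues of the inclusion. Cherednichenko and Cooper \cite{CC} noted that the two-scale limit is not an approximation in operator norm because of the poles, and they corrected it. These three papers use Floquet theory, and involve neither a boundary nor radiation.

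Capacitance matrices are a standard tool for a fixed number of resonators \cite{ADH1}. See \cite{AMQ} for infinite non-periodic systems. Ammari, Davies and Hiltunen \cite{ADH2} proved that the density of states of large capacitance matrices converges. In Theorem \ref{thm:count} the contrast and the number of resonators diverge together, and the statement concerns the resonances of the wave problem itself. Resonances of large periodic samples, including their widths, have been studied in detail in one dimension \cite{Ia,Kl}. In physics, the link between mean widths and averaged reflection is known as the Moldauer--Simonius relation; see \cite{Fy} for a recent account. We do not know of an earlier proof of a limit law like \eqref{eq:32} or \eqref{eq:critwidth} for a sample that is large in several directions.

Effective theories for dilute bubbles were obtained in \cite{AZ,ACCS}. In particular, Ammari, Challa, Choudhury and Sini \cite{ACCS} found a sound-soft limit slightly above the Minnaert frequency. Infinite bubbly crystals near a band edge are treated in \cite{ALZ}. The new content of Theorems \ref{thm:far} and \ref{thm:bubble} is the term that follows the sound-soft limit, throughout the band, and its relation to the resonances.

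Several techniques are borrowed. Impedance conditions given by half-space problems are familiar as wall laws \cite{APV}, and the role of irrational normals is well known in boundary layer theory \cite{GVM}. Section \ref{sec:layer} combines the usual regularization by a mass term with a blow-up argument in the spirit of \cite{FM} and with Young measures \cite{Ball}. Local factorizations of scattering determinants underlie the Breit--Wigner formulas of Petkov and Zworski \cite{PZ}. Lemma \ref{lem:domar}(1) is a special case of a theorem of Domar \cite{Domar}.

\section{Reduction to a matrix problem}\label{sec:red}

\subsection{Preliminaries}

The product $c\cdot c'$, the pairing $\langle\cdot,\cdot\rangle$ on $\pO$ and all forms are bilinear, and $\top$ denotes transposition. We write $T$ for the trace on $\pO$. For a holomorphic family $X$ of functions, operators or forms, we put $X^\sharp(\sigma):=\overline{X(\overline\sigma)}$, where $\overline Xu:=\overline{X\overline u}$. We always assume that $\eps$ is small.

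Functions in $H^1(Y^*)$ have linear extensions to $Y$ with $\|u\|_{H^1(Y)}\le C\|u\|_{H^1(Y^*)}$ and $\|\nabla u\|_{L^2(Y)}\le C\|\nabla u\|_{L^2(Y^*)}$. We apply this cell by cell, as in \cite[Lemma 3.5]{DFJ}.

Since $D\Subset Y$, there is a Lipschitz map $\Phi:\R^d\to\R^d$ that is constant on each $\overline D+\bm$ and satisfies $|\Phi(y)-y|\le\sqrt d$. One obtains it by applying a staircase function to each coordinate. Put $\Phi_\eps:=\eps\Phi(\cdot/\eps)$. A multiplier of the form $f\circ\Phi_\eps$ is constant on each inclusion, so it commutes with $\Gamma$.

For $h\ge\eps$, define
\[
\|u\|_h^2:=a(u,\overline u)+h^{-2}|\Gamma u|^2,\qquad |c|_h^2:=\cC c\cdot\overline c+h^{-2}|c|^2 .
\]

\begin{lemma}\label{lem:basic}
The map $\Gamma:V\to\C^{mN_\eps}$ is onto, and $t_1\ge c_0\eps^2$ for some $c_0\in(0,1]$ that depends only on $D$ and $\lambda$. For $u\in V$ and $h\ge\eps$,
\begin{equation}\label{eq:basic}
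\|u\|_{L^2(\Omega\setminus D_\eps)}\le Ch\|u\|_h,\qquad \|u\|^2_{L^2(\pO)}\le Ch\|u\|_h^2 .
\end{equation}
\end{lemma}

\begin{proof}
The functions $\partial_\bn\varphi_i$ are linearly independent, by unique continuation. Hence there are real $\psi_i\in C_c^\infty(Y)$ such that $\Gamma_Y\psi_i$ is the $i$-th basis vector. The function $u=\eps^{-d/2}\sum c_{\bm,i}\psi_i(\cdot/\eps-\bm)$ satisfies $\Gamma u=c$ and $a(u,\overline u)\le C\eps^{-2}|c|^2$. This proves the first two claims.

Since $Y^*$ is connected and $\Gamma_Y1\ne0$, Poincar\'e's inequality gives
\begin{equation}\label{eq:cell}
\|u\|_{L^2(Y^*)}\le C\big(|\Gamma_Yu|+\|\nabla u\|_{L^2(Y^*)}\big).
\end{equation}
Let $v$ be the extension of $u\in V$ to $B$. By scaling, the $L^2$ norm of $v$ over the cells indexed by $J_\eps$ is at most $C(|\Gamma u|+\eps\|\nabla u\|_{L^2})$. The rest of $\Omega$ lies within distance $\sqrt d\,\eps$ of $\pO$. In Lipschitz charts, a transversal shift of length $C\eps$ moves it into these cells, so the same bound holds there. Thus $\|v\|_{L^2(\Omega)}\le Ch\|u\|_h$. Finally, $\|v\|_{L^2(\pO)}^2\le C\|v\|_{L^2(\Omega)}\|v\|_{H^1(\Omega)}$, and $\|v\|_{H^1(B)}\le C\|\nabla u\|_{L^2}$.
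\end{proof}

For $\phi\in H^{1/2}(\pO)$, let $v$ be the outgoing solution of $(\Delta+z^2)v=0$ outside $\Omega$ with trace $\phi$. Let $v_0$ be harmonic in $B\setminus\overline\Omega$, with traces $\phi$ on $\pO$ and $0$ on $\partial B$. Put
\[
\Lambda\phi:=\partial_\bn v,\qquad \mathcal R\phi:=\partial_\bn(v-v_0),\qquad K:=\frac{\Lambda-\Lambda^\sharp}{2\ii}=\frac{\mathcal R-\mathcal R^\sharp}{2\ii}.
\]
The exterior Dirichlet resolvent is holomorphic near every positive frequency \cite[Chapter 4]{DZ}. So $\Lambda$ is holomorphic there. By Green's formula it is symmetric, and $\Im\langle\Lambda\phi,\overline\phi\rangle\ge0$ when $\Im z^2\ge0$.

\begin{lemma}\label{lem:ext}
Near every positive frequency, $\mathcal R$ is a holomorphic family of bounded operators on $L^2(\pO)$, and $g_\omega$ is holomorphic with values in $L^2(\pO)$, uniformly in $\omega$. Moreover,
\begin{equation}\label{eq:K}
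v^\infty(\theta)=c_d\langle\phi,g_{-\theta}\rangle,\qquad K\phi=\varkappa\int_{S^{d-1}}\langle\phi,g_\omega\rangle\,g^\sharp_\omega\,d\omega .
\end{equation}
In particular, $K$ is holomorphic in the trace class of $L^2(\pO)$, and $K\ge0$ at real frequencies.
\end{lemma}

\begin{proof}
We use Ne\v cas' estimate \cite[Theorem 4.24]{McLean}: an $H^1$ function $w$ on a bounded Lipschitz domain, with zero trace and $\Delta w\in L^2$, satisfies $\|\partial_\bn w\|_{L^2}\le C(\|w\|_{H^1}+\|\Delta w\|_{L^2})$. After a cut-off, it gives the claim on $g_\omega$. By duality it also gives $\|v_0\|_{L^2(B\setminus\Omega)}\le C\|\phi\|_{L^2(\pO)}$.

Let $\chi\in C_c^\infty(B)$ equal $1$ near $\overline\Omega$. The function $v-\chi v_0$ is outgoing, has zero trace, and solves the Helmholtz equation with source $-z^2\chi v_0-[\Delta,\chi]v_0$. By interior regularity, this source has $L^2$ norm at most $C\|\phi\|_{L^2(\pO)}$. Ne\v cas' estimate now gives the claim on $\mathcal R$.

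Green's representation gives $v^\infty(\theta)=c_d\int_\pO(v\,\partial_\bn e-e\,\partial_\bn v)$ with $e(x)=e^{-\ii z\theta\cdot x}$. Since $U(\cdot,-\theta)-e$ is outgoing and $\Lambda$ is symmetric, we may replace $e$ by $U(\cdot,-\theta)$. This is the first formula in \eqref{eq:K}. For real $k$, conservation of flux gives $\langle K\phi,\overline\phi\rangle=\Im\langle\Lambda\phi,\overline\phi\rangle=k\|v^\infty\|_{L^2}^2$, and $k|c_d|^2=\varkappa$. The second formula follows by polarization and analytic continuation.
\end{proof}

\subsection{The frequency-dependent capacitance matrix}\label{sec:matrix}

From now on $|\sigma|\le9\rho$, where $\rho>0$ is small and fixed. On $H_0^1(B)$, consider the form
\[
Q(u,v):=\int_BA_\eps\nabla u\cdot\nabla v-z^2\int_\Omega uv-\langle\mathcal Ru,v\rangle .
\]
The equation $Qu=T^\top g$ means that $u$ is harmonic in $B\setminus\overline\Omega$, that $(L_\eps+z^2)u=0$ in $\Omega$, and that $\partial_\bn u|_-=\Lambda u+g$. For $g=g_\omega$, the last two conditions are the problem \eqref{eq:main} restricted to $\Omega$. Hence, with $\wt M(\sigma):=TQ^{-1}T^\top$, Lemma \ref{lem:ext} gives
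\begin{equation}\label{eq:farM}
u_\eps^\infty(\theta,\omega)-U^\infty(\theta,\omega)=c_d\langle\wt M(\sigma)g_\omega,g_{-\theta}\rangle .
\end{equation}
In the same way, the resonances are the points where the holomorphic Fredholm family $Q$ is not invertible. By their multiplicity we mean the algebraic multiplicity of Gohberg and Sigal \cite{GS}. It is invariant under holomorphic invertible changes of variables, and for a matrix it is the order of vanishing of the determinant.

For $\Im\sigma\ge0$ we have $\Im Q(u,\overline u)\le-\Im\sigma\,\|u\|^2_{L^2(\Omega)}$, so there is no resonance with $\Im\sigma>0$. There is none with real $\sigma$ either. Indeed, by Rellich's theorem an outgoing solution vanishes in the connected set $\R^d\setminus\overline{D_\eps}$. It then has zero Cauchy data on each inclusion, and vanishes there too.

Let $X\subset H_0^1(D_\eps)$ be the space of functions that are $L^2$-orthogonal to all the modes $\varphi_{\bm,i}:=\eps^{-d/2}\varphi_i(\cdot/\eps-\bm)$. By scaling to $D$, the form $Q$ is invertible on $X$ when $\rho$ is small. Thus each $u\in V$ has a unique extension $\mathcal Hu\in H^1_0(B)$ that is orthogonal to all $\varphi_{\bm,i}$ and satisfies $Q(\mathcal Hu,X)=0$. Put
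\[
\wt a(u,v):=Q(\mathcal Hu,\mathcal Hv),\qquad u,v\in V .
\]
On each rescaled cell, $\mathcal H$ is bounded from $H^1(Y^*)$ to $H^1(D)$. So the inclusions contribute to $\wt a$ a form that is bounded in the norm $\|u\|_{L^2(\Omega\setminus D_\eps)}+\eps\|\nabla u\|_{L^2}$. Lemmas \ref{lem:basic} and \ref{lem:ext} now give
\begin{equation}\label{eq:pert}
|(\wt a-a)(u,v)|\le Ch\|u\|_h\|v\|_h\quad\text{for all }h\in[\eps,1],\qquad (\wt a^\sharp-\wt a)(u,v)=2\ii\langle Ku,v\rangle .
\end{equation}
Since $\overline{\mathcal Hu}-\mathcal H\overline u\in X$, we also have $\Im\wt a(u,\overline u)\le0$ for $\Im\sigma\ge0$.

By \eqref{eq:pert} with $h=\eps$, the form $\wt a$ is coercive on $V_0:=\ker\Gamma$. For $c\in\C^{mN_\eps}$, define $\wt Pc\in V$ and the matrix $\wt\cC=\wt\cC(\sigma)$ by
\[
\Gamma\wt Pc=c,\qquad\wt a(\wt Pc,V_0)=0,\qquad \wt\cC c\cdot c':=\wt a(\wt Pc,\wt Pc').
\]
In the last formula, $\wt Pc'$ may be replaced by any $v$ with $\Gamma v=c'$. The same construction for $a$ gives a real lifting $P$ and the matrix $\cC$, and $\|Pc\|_h=|c|_h$. The difference $(\wt P-P)c$ lies in $V_0$, and $\wt a((\wt P-P)c,v)=-(\wt a-a)(Pc,v)$ for $v\in V_0$. Also $(\wt\cC-\cC)c\cdot c'=(\wt a-a)(\wt Pc,Pc')$. Therefore
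\begin{equation}\label{eq:Cpert}
\|(\wt P-P)c\|_h\le Ch|c|_h,\qquad|(\wt\cC-\cC)c\cdot c'|\le Ch|c|_h|c'|_h,\qquad\eps\le h\le1 .
\end{equation}
Evaluating $\wt a$ and $\wt a^\sharp$ on the pair $(\wt Pc,\wt P^\sharp c')$, and $\wt a$ on the pair $(\wt Pc,\overline{\wt Pc})$, we obtain
\begin{equation}\label{eq:ImC}
\wt\cC^\sharp-\wt\cC=2\ii\,(T\wt P^\sharp)^\top K\,T\wt P,\qquad\quad \Im(\wt\cC c\cdot\overline c)\le0\quad\text{for }\Im\sigma\ge0 .
\end{equation}

\begin{proposition}\label{prop:red}
The resonances with $|\sigma|<9\rho$ are the zeros of $\mathcal D(\sigma):=\det(I+\sigma\wt\cC(\sigma))$, with the same multiplicities. Away from them,
\begin{equation}\label{eq:Mtilde}
\wt M(\sigma)=T(\wt a|_{V_0})^{-1}T^\top+\sigma\,T\wt P(I+\sigma\wt\cC)^{-1}(T\wt P)^\top .
\end{equation}
\end{proposition}

\begin{proof}
Write an element of $H_0^1(B)$ as $\mathcal H(u_0+\wt Pc)+w+\sum q_{\bm,i}\varphi_{\bm,i}$, with $u_0\in V_0$ and $w\in X$. This is a holomorphic invertible change of variables. Green's formula gives $Q(\mathcal Hu,\varphi_{\bm,i})=(\Gamma u)_{\bm,i}$. So $Q$ becomes
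\[
\wt a(u_0,u_0')+Q(w,w')+\wt\cC c\cdot c'+c\cdot q'+q\cdot c'-\sigma\,q\cdot q' .
\]
The first two blocks are invertible, and the block in $(c,q)$ has determinant $\pm\mathcal D$. For the equation $Qu=T^\top g$ we get $c=\sigma q$ and $\wt\cC c+q=(T\wt P)^\top g$. This gives \eqref{eq:Mtilde}.
\end{proof}

\subsection{Uniform estimates}

Let $M(\sigma)$ be given by \eqref{eq:Mtilde} without the tildes. For $\sigma\ne0$, it maps $g$ to the trace of the solution $u\in V$ of
\[
a(u,v)+\sigma^{-1}\Gamma u\cdot\Gamma v=\langle g,v\rangle,\qquad v\in V.
\]
If $e_j$ are real orthonormal eigenvectors of $\cC$ with $\cC e_j=t_j^{-1}e_j$, then
\begin{equation}\label{eq:spec}
\langle(M(\sigma)-M(0))g,g\rangle=\sum_j\frac{\sigma}{\sigma+t_j}\,t_j\langle g,Pe_j\rangle^2 .
\end{equation}
We also introduce the relative scattering determinant and two scales:
\[
\fs(\sigma):=\frac{\mathcal D^\sharp(\sigma)}{\mathcal D(\sigma)},\qquad h(\sigma):=\max\{\eps,|\sigma|^{1/2}\},\qquad \vartheta(\sigma):=\frac{\dist(\sigma,(-\infty,-c_0\eps^2])}{h(\sigma)^2}\le2 .
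\]

\begin{proposition}\label{prop:est}
Let $h=h(\sigma)$ and $\vartheta=\vartheta(\sigma)$. Then $\|M(\sigma)\|\le Ch/\vartheta$ for all $\sigma\in\C$ with $\vartheta>0$. There is $C_1$ such that the following holds for $|\sigma|<9\rho$.
\begin{enumerate}
\item If $\vartheta\ge C_1h$, then $\mathcal D(\sigma)\neq0$, $\|\wt M(\sigma)-M(\sigma)\|\le Ch^2/\vartheta^2$, and
\[
\fs(\sigma)=\exp\Big(2\ii\tr\big[K(\sigma)(M(\sigma)-M(0))\big]+O(h^2/\vartheta^2)\Big).
\]
\item If $\Im\sigma>0$, then $\|\wt M(\sigma)\|\le Ch^3/\Im\sigma$ and $\log|\fs(\sigma)|\le Ch^3/\Im\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cJ:=(I+h^2\cC)^{-1/2}$, so that $|\cJ c|_h=h^{-1}|c|$. By \eqref{eq:basic} and \eqref{eq:Cpert},
\begin{equation}\label{eq:Z}
\begin{gathered}
Z:=\cJ(I+\sigma\wt\cC)\cJ=Z_0+Z_1,\qquad Z_0:=\cJ(I+\sigma\cC)\cJ,\qquad\|Z_1\|\le C|\sigma|h^{-1}\le Ch,\\
\|TP\cJ\|\le Ch^{-1/2},\qquad\|T(\wt P-P)\cJ\|+\|T(\wt P^\sharp-P)\cJ\|\le Ch^{1/2}.
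\end{gathered}
\end{equation}
The matrix $Z_0$ is normal, with eigenvalues $(t_j+\sigma)/(t_j+h^2)$. Considering the cases $t_j\le2h^2$ and $t_j>2h^2$, we find $\|Z_0^{-1}\|\le C/\vartheta$. This gives the bound on $M$. The first term of \eqref{eq:Mtilde} is $O(\eps)$, and it differs from $M(0)$ by $O(\eps^2)$, by \eqref{eq:basic} and \eqref{eq:pert} with $h=\eps$. By \eqref{eq:ImC} and the identity $\det(I+AA')=\det(I+A'A)$,
\begin{equation}\label{eq:sdet}
\fs={\det}_{L^2(\pO)}\big(I+2\ii\sigma K\,(T\wt P\cJ)\,Z^{-1}(T\wt P^\sharp\cJ)^\top\big).
\end{equation}
If $\vartheta\ge C_1h$ with $C_1$ large, a Neumann series gives $\|Z^{-1}-Z_0^{-1}\|\le Ch/\vartheta^2$. Part (1) follows from \eqref{eq:Mtilde}, \eqref{eq:Z} and \eqref{eq:sdet}, since $\det(I+A)=\exp(\tr A+O(\|A\|_1^2))$ when the trace norm $\|A\|_1$ is small.

Let $\Im\sigma>0$, $|x|=1$ and $c=\cJ x$. By \eqref{eq:ImC}, $\Im(\overline\sigma Zx\cdot\overline x)\le-\Im\sigma\,|c|^2$. Hence $|c|^2\le|\sigma||Zx|/\Im\sigma$. On the other hand, $Z_0x\cdot\overline x=|c|^2+\sigma h^{-2}(1-|c|^2)$, so
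\[
|\sigma|h^{-2}\le|Zx|+2|c|^2+C|\sigma|h^{-1}.
\]
Since $h$ is small, the last term can be absorbed. We obtain $\|Z^{-1}\|\le6h^2/\Im\sigma$. Part (2) follows from this bound and from $|\det(I+A)|\le e^{\|A\|_1}$.
\end{proof}

\section{Boundary layer analysis for the static problem}\label{sec:layer}

In this section we show that the rescaled operator $M$ converges to a multiplication operator. Limits of operators are taken in the weak operator topology of $L^2(\pO)$.

\begin{theorem}\label{thm:wall}
\begin{enumerate}
\item The limit \eqref{eq:ell} exists for all $n$ and all $s>0$, and it is continuous in $n$. It has the form \eqref{eq:nu}, with $\nu_n\neq0$, $|\ell(n,0)|\le C$ and $\nu_n([0,t])\le Ct^{1/2}$.
\item If \textup{(G)} holds, then $\eps^{-1}M(\eps^2s)-\zeta_\eps\to\ell(\bn,s)$, locally uniformly for $s\in\C\setminus(-\infty,-c_0]$.
\item If $h\to0$ and $h/\eps\to\infty$, then $h^{-1}M(h^2s)\to\sqrt{s/(\beta A_0\bn\cdot\bn)}$, locally uniformly for $s\in\C\setminus(-\infty,0]$.
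\end{enumerate}
\end{theorem}

Until the last step of the proof, $s>0$ is fixed, all functions are real, and constants may depend on $s$. The scale $h\to0$ is either $h=\eps$ or satisfies $h/\eps\to\infty$.

\subsection{Localization}

For $0\le\eta\le1/4$, put
\[
\cE^\eta(u,v):=a(u,v)+\frac{\Gamma u\cdot\Gamma v}{sh^2}+\frac{\eta^2}{h^2}\int_{B\setminus D_\eps}uv,\qquad \cE^\eta(v):=\cE^\eta(v,v).
\]
Let $M^\eta g$ be the trace of the solution $u\in V$ of $\cE^\eta(u,\cdot)=\langle g,\cdot\rangle$. Then $M^0=M(h^2s)$, and
\begin{equation}\label{eq:var}
\langle M^\eta g,g\rangle=\sup_{v\in V\setminus\{0\}}\frac{\langle g,v\rangle^2}{\cE^\eta(v)}.
\end{equation}

\begin{lemma}\label{lem:mass}
For $0<\eta\le1/4$, we have $0\le M^\eta\le M^0\le Ch$ and $\|M^0-M^\eta\|\le Ch/|\log\eta|$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:var} and \eqref{eq:basic}. Let $r(x):=\dist(x,\Omega)$. An integration by parts gives $\int_0^R(h+t)^{-2}v^2\,dt\le2h^{-1}v(0)^2+4\int_0^R(v')^2\,dt$. We apply this in Lipschitz charts, and use Poincar\'e's inequality away from $\pO$. Together with \eqref{eq:basic}, this gives
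\[
\int_{B\setminus D_\eps}\frac{v^2}{(h+r)^2}\le C\cE^0(v),\qquad v\in V .
\]
Let $L:=\eta^{-1/2}$ and $\chi:=\big(1-\log(1+r/h)/\log L\big)_+$. Then $\chi=1$ on $\overline\Omega$ and $|\nabla\chi|\le((h+r)\log L)^{-1}$. Also $h+r\le Lh$ on the support of $\chi$. It follows that
\[
\cE^\eta(\chi v)\le\big(1+C/\log L+C\eta^2L^2\big)\cE^0(v).
\]
Since $\chi v$ and $v$ have the same trace, \eqref{eq:var} gives $M^0\le(1+C/|\log\eta|)M^\eta$.
\end{proof}

Now fix $\eta>0$, and let $w\in V$ solve $\cE^\eta(w,\cdot)=\langle1,\cdot\rangle$.

\begin{lemma}\label{lem:local}
We have $h^{-1}(M^\eta-w|_\pO)\to0$, where $w|_\pO$ acts by multiplication. For each $x\in\R^d$, the weight $\chi:=\exp(-c\eta|\Phi_\eps(\cdot)-x|/h)$ satisfies $\cE^\eta(\chi w)\le C_\eta h^d$.
\end{lemma}

\begin{proof}
Let $f\in C_c^1(\R^d)$ and $f_\eps:=f\circ\Phi_\eps$. Then
\[
|\cE^\eta(f_\eps w,v)-\langle f_\eps,v\rangle|=\Big|\int_{B\setminus D_\eps}\nabla f_\eps\cdot(w\nabla v-v\nabla w)\Big|\le C_{f,\eta}\,h\,\cE^\eta(w)^{1/2}\cE^\eta(v)^{1/2}.
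\]
Since $\cE^\eta(w)\le Ch$, \eqref{eq:basic} gives $\|M^\eta f_\eps-f_\eps w\|_{L^2(\pO)}\le C_{f,\eta}h^2$. The functions $f_\eps$ converge uniformly to $f$, so $h^{-1}(M^\eta f-fw)\to0$ in $L^2(\pO)$. The first claim is understood in this sense, that is, on the dense set of such $f$.

For small $c$ we have $|\nabla\chi|\le\eta\chi/(2h)$. Testing with $\chi^2w$ gives
\[
\cE^\eta(\chi w)=\langle\chi,\chi w\rangle+\int_{B\setminus D_\eps}|\nabla\chi|^2w^2\le Ch^{1/2}\|\chi\|_{L^2(\pO)}\cE^\eta(\chi w)^{1/2}+\tfrac14\cE^\eta(\chi w).
\]
The second claim follows, because $\|\chi\|^2_{L^2(\pO)}\le C_\eta h^{d-1}$.
\end{proof}

The same weighted estimate applies to \eqref{eq:half}, even with $J_\Pi$ replaced by any of its subsets, because the mass term alone controls the trace. Applied to truncated sources, it gives existence of a solution and uniformly local bounds. Applied to the difference of two solutions, it gives uniqueness.

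Fix a radial function $\psi\in C_c^\infty(\R^d)$ whose integral over hyperplanes through the origin is $1$. Define the local averages
\[
F_\eps(x):=h^{1-d}\int_\pO\psi\Big(\frac{x'-x}h\Big)\frac{w(x')}h\,dS(x'),\qquad x\in\pO .
\]
They are uniformly bounded, by Lemma \ref{lem:local}. Call $x\in\pO$ \emph{regular} if the local graph function of $\pO$ is differentiable at $x$, and $x$ is a Lebesgue point of its gradient. Almost every point is regular. At a regular point, the sets $(\Omega-x)/h$ converge locally to a half-space, and their surface measures converge weakly. Hence the averaging operator above, which is symmetric and uniformly bounded on $L^2(\pO)$, converges strongly to the identity. Thus $F_\eps-h^{-1}w\rightharpoonup0$ in $L^2(\pO)$. Both $h^{-1}M^\eta$ and multiplication by $F_\eps$ are uniformly bounded, so Lemma \ref{lem:local} and density give
\begin{equation}\label{eq:MF}
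h^{-1}M^\eta-F_\eps\to0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:wall}: blow-up at the boundary}

Let $x$ be a regular point and $n=\bn(x)$. We rescale $w$ to $h^{-1}w(x+h\,\cdot)$ and extend it into the inclusions. By Lemma \ref{lem:local}, these functions are uniformly locally bounded in $H^1$. So subsequences converge weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Integrals over the rescaled surfaces then converge as well. This follows from the weak convergence of the surface measures and from the local trace inequality $\|v\|^2_{L^2(\text{surface})}\le C\|v\|_{L^2}\|v\|_{H^1}$, whose constant is uniform.

\emph{Step 1. The case $h/\eps\to\infty$.} The rescaled inclusions have period $\eps'=\eps/h\to0$ and fill the half-space $\Pi=\{y\cdot n<0\}$ in the limit. Let $\widehat w$ be a limit of the rescaled functions. On a cell, $\Gamma_Yu$ equals the mean of $u$ times $\Gamma_Y1$, up to $O(\|\nabla u\|_{L^2(Y^*)})$. So for a smooth test function $v$, the term with $\Gamma$ converges to $s^{-1}\beta\int_\Pi\widehat wv$.

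Oscillating test functions of amplitude $\eps'$ contribute only $O(\eps')$ to this term and to the mass term. Hence the usual argument for perforated domains \cite[Theorem 2.9]{Allaire} applies, and the fluxes converge weakly to $A_0\nabla\widehat w$ in $\Pi$. Thus
\[
\int_\Pi\Big(A_0\nabla\widehat w\cdot\nabla v+\big(\beta/s+\eta^2|Y^*|\big)\widehat wv\Big)+\int_{\R^d\setminus\Pi}(\nabla\widehat w\cdot\nabla v+\eta^2\widehat wv)=\int_{\partial\Pi}v\,dS .
\]
The unique uniformly locally $H^1$ solution is a decaying exponential in $y\cdot n$ on each side of $\partial\Pi$. The jump condition determines its trace, and we find
\begin{equation}\label{eq:meso}
F_\eps(x)\to\Big(\eta+\sqrt{(A_0n\cdot n)(\beta/s+\eta^2|Y^*|)}\Big)^{-1}\qquad\text{for a.e. }x .
\end{equation}

\emph{Step 2. The case $h=\eps$, irrational normals.} Put
\[
F(n,\xi):=\int_{\partial\Pi}\psi(y-\xi)\,w^\eta_{n,\xi}(y)\,dS(y).
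\]
This function is $\Z^d$-periodic in $\xi$. Since $w^\eta_{n,\xi}$ does not change when $\xi$ moves along $\partial\Pi$, Fubini's theorem gives $\int_YF(n,\xi)\,d\xi=\ell^\eta(n,s)$.

Suppose that $x/\eps\to\xi$ in $\mathbb T^d=\R^d/\Z^d$ along a sequence, and that $\xi\cdot n\notin\Z^d\cdot n$. The latter holds for almost every $\xi$. Then no vertex of a cell lies on $\partial\Pi$. So, after a translation, the set of occupied cells converges locally to $J_\Pi$. Every limit of the rescaled functions therefore solves \eqref{eq:half}. By uniqueness,
\begin{equation}\label{eq:graph}
F_\eps(x)\to F(\bn(x),\xi)\quad\text{along this sequence}.
\end{equation}
The same argument shows that $F$ is continuous at such points $(n,\xi)$. Hence $\ell^\eta$ is continuous in $n$.

Let $\Sigma\subset\pO$ be the set where $\bn$ is not rational. For $\mathbf p\in\Z^d\setminus\{0\}$, the tangential gradient of $x\mapsto\mathbf p\cdot x$ does not vanish on $\Sigma$. By the coarea formula, this map sends $f\,dS$ to an absolutely continuous measure for each $f\in L^1(\Sigma)$. The Riemann--Lebesgue lemma gives
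\begin{equation}\label{eq:equi}
\int_\Sigma f(x)\,e^{2\pi\ii\,\mathbf p\cdot x/\eps}\,dS(x)\to0 .
\end{equation}
Let $(\pi_x)_{x\in\Sigma}$ be the Young measure generated by a subsequence of the maps $x\mapsto(x/\eps,F_\eps(x))\in\mathbb T^d\times\R$; see \cite{Ball}. By \eqref{eq:equi}, the first marginal of $\pi_x$ is the Lebesgue measure. For almost every $x$, the measure $\pi_x$ is supported in the set of limit points of $(x/\eps,F_\eps(x))$. Indeed, it vanishes on each member of a countable base that the sequence eventually avoids. By \eqref{eq:graph}, $\pi_x$ is thus carried by the graph of $F(\bn(x),\cdot)$. We conclude that
\begin{equation}\label{eq:irr}
F_\eps\rightharpoonup\ell^\eta(\bn,s)\qquad\text{weakly-$*$ in }L^\infty(\Sigma).
\end{equation}

\emph{Step 3. The case $h=\eps$, rational facets.} By (G), the rest of $\pO$ consists of a null set and countably many flat open pieces. Consider one of them, with rational normal $n$. Near a point $x$ of it, the occupied cells are those of the half-space with $\xi=x/\eps$. Along subsequences, the rescaled $w$ and the translated $w^\eta_{n,x/\eps}$ therefore converge to solutions of the same problem. By uniqueness, $F_\eps(x)-F(n,x/\eps)\to0$.

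The function $w^\eta_{n,\xi}$ is periodic under the lattice $\Z^d\cap n^\perp$ of rank $d-1$. Its mean over $\partial\Pi$ depends only on $b:=\xi\cdot n$ modulo $p_n$. We call this mean $q(b)$, for $0\le b<p_n$. By periodicity,
\[
F_\eps-q(\zeta_\eps+p_n/2)\rightharpoonup0\qquad\text{on the flat piece}.
\]
The set $J_\Pi$ is the same for all $b\in[0,p_n)$, and there is no inclusion in $\{t>0\}$, where $t:=y\cdot n$. Let $G_b(t)$ be the Dirichlet Green function of $-\partial_t^2+\eta^2$ on $(0,\infty)$ with pole $b$, extended by zero. Since $G_b'(0+)=e^{-\eta b}$, we have $w^\eta_{n,bn}=e^{-\eta b}w^\eta_{n,0}+G_b$. The mean of $w^\eta_{n,0}$ at height $t\ge0$ is $q(0)e^{-\eta t}$. Hence
\[
q(b)=e^{-2\eta b}q(0)+\frac{1-e^{-2\eta b}}{2\eta}.
\]
By Lemma \ref{lem:mass} and \eqref{eq:MF}, $|q(0)|\le C$ uniformly in $\eta$. So $q(b)=q(0)+b+O(\eta)$. The average of $q$ over $[0,p_n)$ is $\ell^\eta(n,s)$. Therefore
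\begin{equation}\label{eq:rat}
q(\zeta_\eps+p_n/2)=\ell^\eta(n,s)+\zeta_\eps+O(\eta).
\end{equation}

\emph{Step 4. Conclusion.} Assume (G). By Lemma \ref{lem:mass}, \eqref{eq:MF}, \eqref{eq:irr} and \eqref{eq:rat}, every limit point of $\eps^{-1}M(\eps^2s)-\zeta_\eps$ lies within $C/|\log\eta|$ of multiplication by $\ell^\eta(\bn,s)$, for every $\eta$. We first apply this when $\Omega$ is a unit cube with a face $\Sigma_n$ of normal $n$. The constants are then independent of $n$. It follows that $\ell^\eta(n,s)$ converges as $\eta\to0$, uniformly in $n$. This proves (2) for $s>0$. In the same way, \eqref{eq:meso} proves (3) for $s>0$.

By Proposition \ref{prop:est}, the rescaled operators in (2) and (3) are holomorphic in $s$ and locally uniformly bounded on the stated domains. By Vitali's theorem, they converge there. In case (2) this includes $s=0$.

Take the cube again, and let $g$ be the indicator function of $\Sigma_n$. By \eqref{eq:spec}, $\eps^{-1}\langle(M(\eps^2s)-M(0))g,g\rangle=\int\frac s{s+t}\,\nu^\eps(dt)$ for positive measures $\nu^\eps$ on $[c_0,\infty)$. The bound on $M$ gives $\nu^\eps([0,t])\le Ct^{1/2}$. A vague limit $\nu_n$ of these measures satisfies \eqref{eq:nu}. By analytic continuation, this also identifies the limit in (2) for complex $s$.

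Finally, for large $s$, insert $v=\big(1-\dist(\Phi_\eps(\cdot),\pO)/(\eps\sqrt s)\big)_+$ in \eqref{eq:var} with $\eta=0$ and $h=\eps$. Then $\langle g,v\rangle\ge1/2$ and $\cE^0(v)\le C/(\eps\sqrt s)$. So $\ell(n,s)\ge c\sqrt s-1$, and $\nu_n\ne0$. \hfill$\square$

\section{Scattering resonances near the pole}\label{sec:res}

In this section, $\sigma_j=-\tau_j-\ii\gamma_j$ runs over all zeros of $\mathcal D$ with $|\sigma_j|<3\rho$, ordered by increasing $\tau_j$. By Proposition \ref{prop:est}(1), $\dist(\sigma_j,(-\infty,-c_0\eps^2])\le C_1h(\sigma_j)^3$. Since $\rho$ and $\eps$ are small, this gives
\begin{equation}\label{eq:cusp}
\tau_j\ge c_0\eps^2/2,\qquad0<\gamma_j\le C\tau_j^{3/2}.
\end{equation}
Thus, for $\delta_0\le\rho$, the resonances listed in Section \ref{sec:setup} are exactly those with $\tau_j\le\delta_0$.

\subsection{A sum rule for the widths}

Let $\phi(\sigma)$ be the continuous argument of $\mathcal D$ on the real axis with $\phi(0)=0$. There $\fs=e^{-2\ii\phi}$. The function $\fs$ is holomorphic near the closed upper half-disc of radius $8\rho$, and its zeros there are the conjugates of the resonances. By Proposition \ref{prop:est}, it satisfies the hypotheses of Lemma \ref{lem:fact} with $\alpha$ independent of $\eps$. Taking arguments in the factorization, we obtain
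\begin{equation}\label{eq:BW}
\phi(\sigma)=\sum_j\big[\arg(\sigma+\tau_j+\ii\gamma_j)-\arg(\tau_j+\ii\gamma_j)\big]+O(|\sigma|),\qquad-\rho\le\sigma\le\rho,
\end{equation}
where the arguments lie in $(0,\pi)$.

\begin{proposition}\label{prop:sum}
For $0<\sigma\le\rho$,
\begin{equation}\label{eq:sum}
\sum_j\frac{\gamma_j}{\tau_j}\,\frac{\sigma}{\sigma+\tau_j}=\tr\big[K(0)(M(\sigma)-M(0))\big]+O(\sigma+\eps^2).
\end{equation}
Both sides are $O(h(\sigma))$, and $\sum_{\tau_j\le\delta}\gamma_j/\tau_j\le C\delta^{1/2}$ for all $\delta>0$.
\end{proposition}

\begin{proof}
On $[0,\rho]$ we have $\vartheta\ge c_0$. By Proposition \ref{prop:est}(1) and the continuity of $\phi$, the quantity $-\phi(\sigma)$ equals the right-hand side of \eqref{eq:sum}, and it is $O(h(\sigma))$. Let $b_j(\sigma)$ be the $j$-th term on the left-hand side. By \eqref{eq:cusp} and the mean value theorem,
\[
(1-C\tau_j)\,b_j(\sigma)\le\arctan\frac{\gamma_j}{\tau_j}-\arctan\frac{\gamma_j}{\sigma+\tau_j}\le b_j(\sigma),
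\]
and $C\tau_j\le1/2$. So \eqref{eq:BW} gives $\sum_jb_j(\sigma)\le Ch(\sigma)$. Taking $\sigma=\min\{\delta,\rho\}$ gives the last claim, since the sum is empty for $\delta<c_0\eps^2/2$. In particular $\sum_j\gamma_j/\tau_j\le C$. Hence $\sum_j\tau_jb_j(\sigma)\le C\sigma$, and \eqref{eq:sum} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:width}: distribution of the widths}

The upper bound follows from Proposition \ref{prop:sum}. Let $h=\delta^{1/2}$ in case (1) and $h=\eps$ in case (2). Let $\mu_\eps$ be the measure with mass $h^{-1}\gamma_j/\tau_j$ at each point $\tau_j/h^2$. By Proposition \ref{prop:sum} and \eqref{eq:K}, $\mu_\eps([0,t])\le Ct^{1/2}$, and for fixed $s>0$,
\[
\int\frac{s}{s+t}\,\mu_\eps(dt)=\frac\varkappa h\int_{S^{d-1}}\big\langle(M(h^2s)-M(0))\overline{g_\omega},g_\omega\big\rangle\,d\omega+O(h),
\]
with $\varkappa$ and $g_\omega$ taken at $z=\lambda$. We pass to the limit by Theorem \ref{thm:wall} and dominated convergence. In case (2), the limit is
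\[
\int_\pO W(x,\lambda^2)\int\frac s{s+t}\,\nu_{\bn(x)}(dt)\,dS(x).
\]
In case (1), $h^{-1}\|M(0)\|\to0$. If $\Upsilon$ denotes the integral in \eqref{eq:32}, the limit is
\[
\Upsilon\sqrt s=\frac\Upsilon\pi\int_0^\infty\frac{s}{s+t}\,\frac{dt}{\sqrt t}.
\]
The bound on $\mu_\eps([0,t])$ gives vague compactness and controls the tails of the integrals. A measure is determined by its Stieltjes transform. So $\mu_\eps$ converges vaguely to $\int_\pO W\nu_\bn\,dS$ in case (2), and to $\pi^{-1}\Upsilon t^{-1/2}dt$ in case (1). Integrating $tf(t)$ gives \eqref{eq:critwidth}. Integrating $t$ over $[0,1]$ gives \eqref{eq:32}. \hfill$\square$

\subsection{Weyl law for the capacitance matrix}

\begin{lemma}\label{lem:weyl}
There is $\delta_1>0$ such that \eqref{eq:weyl} holds with $\#\{j:t_j>\delta\}$ as the middle term, for $c_0\eps^2/8\le\delta\le\delta_1$. Moreover,
\begin{equation}\label{eq:Ninf}
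\cN(t)\sim(2\pi)^{-d}v_d\,(\det A_0)^{-1/2}(\beta/t)^{d/2}\qquad\text{as }t\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We rescale to period one and put $t=\delta/\eps^2$. Then $\#\{t_j>\delta\}$ is the negative index of the form
\[
q_t(u):=\int|\nabla u|^2-\frac1t\sum_\bm|\Gamma_Y[u(\cdot+\bm)]|^2,
\]
where the integral omits the inclusions. Let $R:=\max\{1,t^{1/2}\}$. On a lattice cube of side $w\ge R$, with any set of occupied cells and no boundary condition, the index of $q_{t/2}$ is at most
\begin{equation}\label{eq:crude}
C(w/R)^d .
\end{equation}
For bounded $t$, this holds because the sum has rank at most $mw^d$. For large $t$, cut the cube into lattice boxes whose sides are comparable to $cR$, with $c$ small. If the extension of $u$ has mean zero on each box, then $q_{t/2}(u)\ge0$ by Poincar\'e's inequality.

\emph{Step 2.} Let $\eta:=\delta^{1/5}$, $w:=\lceil R\eta^{-1/2}\rceil$ and $L:=w\lceil\eta^{-1}\rceil$. Since $R\eps\le C\eta^{5/2}$, we have $L\eps\le C\eta$. On a fully occupied cube of side $L$, let $i_D(t)$ and $i_N(t)$ be the indices of $q_t$ with the Dirichlet condition and with no condition. The index with a quasi-periodic condition lies between them. Averaging over the quasi-momentum gives
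\begin{equation}\label{eq:br1}
i_D(t)\le L^d\cN(t)\le i_N(t).
\end{equation}
Using $\Phi$, choose $\chi_1,\chi_2$ that are constant on each inclusion, with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le C/w$. We require that $\chi_1$ vanish on the boundary of the cube, and that $\chi_2$ vanish outside the boundary layer of width $w$. Then
\[
\sum_i\int|\nabla(\chi_iu)|^2\le\int|\nabla u|^2+Cw^{-2}\int|u|^2 .
\]
By \eqref{eq:cell}, $q_t(u)<0$ thus implies $q_{t'}(\chi_1u)+q_{t'}(\chi_2u)<0$ for $t'=e^{-C\eta}t$. The layer consists of at most $C\eta(L/w)^d$ cubes of side $w$. So \eqref{eq:crude} gives
\begin{equation}\label{eq:br2}
i_N(t)\le i_D(e^{-C\eta}t)+C\eta(L/R)^d .
\end{equation}

\emph{Step 3.} Tile $\R^d$ by lattice cubes of side $L$. The number of cubes inside $\Omega/\eps$ is $n_1=(|\Omega|+O(\eta))(L\eps)^{-d}$. The number of other cubes that meet $\Omega/\eps$ is $n_2\le C\eta(L\eps)^{-d}$. Dirichlet--Neumann bracketing and \eqref{eq:crude} give
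\[
n_1\,i_D(t)\le\#\{t_j>\delta\}\le n_1\,i_N(t)+Cn_2(L/R)^d .
\]
Now use \eqref{eq:br1}, use \eqref{eq:br2} at $t$ and at $e^{C\eta}t$, and note that $\cN(t/2)\le CR^{-d}$ by \eqref{eq:crude}. This proves the first claim.

\emph{Step 4.} Poincar\'e's inequality shows that $\kappa_i(\theta)\ge c$ for $i\ge2$. Quasi-periodic functions satisfy $|\theta|\|u\|_{L^2}\le C\|\nabla u\|_{L^2}$, so $\kappa_1(\theta)\ge c|\theta|^2$. Also $\kappa_1(\theta)$ is the minimum of $\int_{Y^*}|\nabla u|^2/|\Gamma_Yu|^2$, and $u=e^{\ii\theta\cdot y}$ gives $\kappa_1\le C|\theta|^2$ for small $\theta$. So a suitably normalized minimizer has the form $e^{\ii\theta\cdot y}(1+v)$, with $v$ periodic and $\|v\|_{H^1}=O(|\theta|)$. For such functions the quotient is $\beta^{-1}\int_{Y^*}|\ii\theta+\nabla v|^2+O(|\theta|^3)$. Minimizing over $v$ gives $\kappa_1(\theta)=\beta^{-1}A_0\theta\cdot\theta+O(|\theta|^3)$, and \eqref{eq:Ninf} follows.
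\end{proof}

\subsection{Proof of Theorem \ref{thm:count}: location of the resonances}

Let $n(\delta):=\#\{j:\tau_j\le\delta\}$ and $n_0(\delta):=\#\{j:t_j\le\delta\}$. We compare both integers with $\phi(-\delta)/\pi$. Let $L$ be a large constant, and let $\delta\ge c_0\eps^2/4$ be so small that $L\delta^{1/2}$ is small. Then $h=h(\delta)$ is comparable to $\delta^{1/2}$. Until Step 3, constants do not depend on $L$.

\emph{Step 1.} Take $\sigma=-\delta$ in \eqref{eq:BW}. A term with $\tau_j>2\delta$ is bounded by $Cb_j(\delta)$, in the notation of the proof of Proposition \ref{prop:sum}. So these terms contribute $O(h)$. For the other terms, Proposition \ref{prop:sum} gives $\sum\arg(\tau_j+\ii\gamma_j)\le Ch$ and $\sum\gamma_j\le C\delta^{3/2}$. The number $\arg(\tau_j-\delta+\ii\gamma_j)$ is within $\gamma_j/|\tau_j-\delta|$ of $\pi$ if $\tau_j<\delta$, and of $0$ if $\tau_j>\delta$. Therefore
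\begin{equation}\label{eq:ph1}
n(\delta-L\delta^{3/2})-\frac CL\le\frac{\phi(-\delta)}\pi\le n(\delta+L\delta^{3/2})+\frac CL .
\end{equation}

\emph{Step 2.} For $\sigma=-\delta$, write the matrix $Z$ of \eqref{eq:Z} as $A+\ii A'$, with $A$ and $A'$ Hermitian. By \eqref{eq:ImC} and \eqref{eq:Z},
\[
\|A-Z_0\|\le Ch,\qquad A'=\delta\,(T\wt P\cJ)^*K\,(T\wt P\cJ)\ge0,\qquad\tr A'\le Ch .
\]
Let $\Theta$ be as in Appendix \ref{app:B}. The functions $\pi\Theta(Z)$ and $\phi(-\delta)$ are continuous in $\delta\in[0,\rho]$. They agree modulo $2\pi$ and vanish at $\delta=0$, so they are equal. The eigenvalues of $Z_0$ are $(t_j-\delta)/(t_j+h^2)$. Lemma \ref{lem:theta} with $\eta=Lh$ and the min-max principle now give
\begin{equation}\label{eq:ph2}
n_0(\delta-CL\delta^{3/2})-\frac CL\le\frac{\phi(-\delta)}\pi\le n_0(\delta+CL\delta^{3/2})+\frac CL .
\end{equation}

\emph{Step 3.} Fix $L$ with $2C/L<1$. Since $n$ and $n_0$ are integers, \eqref{eq:ph1} and \eqref{eq:ph2} imply
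\[
n(\delta_-)\le n_0(\delta_+),\qquad n_0(\delta_-)\le n(\delta_+),\qquad\delta_\pm:=\delta\pm C\delta^{3/2}.
\]
Let $\delta_0$ be small and $\tau_j\le\delta_0$. Choosing $\delta_-=\tau_j$ gives $j\le mN_\eps$ and $t_j\le\tau_j+C\tau_j^{3/2}$. Choosing $\delta_-=t_j$ gives $\tau_j\le t_j+Ct_j^{3/2}$. With \eqref{eq:cusp}, this proves \eqref{eq:match}, with $c=c_0/2$. We also get $j_\eps\ge n_0(\delta_0/2)$, which is at least $mN_\eps-C$ by Lemma \ref{lem:weyl}. Finally, \eqref{eq:match} gives
\[
\#\{t_j>\delta+C\delta^{3/2}\}-C\le\#\{j\le j_\eps:\tau_j>\delta\}\le\#\{t_j>\delta-C\delta^{3/2}\}.
\]
So \eqref{eq:weyl} and \eqref{eq:weyl2} follow from Lemma \ref{lem:weyl}. \hfill$\square$

\section{The far-field pattern and dense bubbly media}\label{sec:far}

\subsection{Proof of Theorem \ref{thm:far}: the effective impedance}

\emph{Parts \textup{(1)} and \textup{(2)}.} For $s$ in a compact subset of $\C\setminus(-\infty,0]$, Proposition \ref{prop:est}(1) gives $\wt M(h^2s)=M(h^2s)+O(h^2)$. Also $c_d$ and $g_\omega$ differ from their values at $\lambda$ by $O(h^2)$. The locally uniform limits thus follow from \eqref{eq:farM} and Theorem \ref{thm:wall}. On bounded subsets of the upper half-plane, the differences in (1) and (2) are holomorphic and bounded by $C/\Im s$, by Proposition \ref{prop:est}(2) and \eqref{eq:nu}. Lemma \ref{lem:domar}(2) gives the convergence on $\R$.

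\emph{Part \textup{(3)}.} Let $\sigma$ be real and $Qu=T^\top g_\omega$. Taking the imaginary part of $Q(u,\overline u)=\langle g_\omega,\overline u\rangle$ gives
\[
k\|(u_\eps^\infty-U^\infty)(\cdot,\omega)\|_{L^2}^2=\langle Ku,\overline u\rangle=\Im\langle\wt Mg_\omega,g_\omega^\sharp\rangle .
\]
As a function of $s=\sigma/\delta$, the quantity $\delta^{-1/2}\langle\wt Mg_\omega,g_\omega^\sharp\rangle$ is holomorphic and bounded by $C/\Im s$ for $|s|<3$, $\Im s>0$. We apply Lemma \ref{lem:domar}(2) with a nonnegative test function that equals $1$ on $[-1,1]$.

\emph{Part \textup{(4)}.} Let $\mathcal B(\sigma)$ be the operator on $L^2(S^{d-1})$ with kernel $2\ii\varkappa\langle\wt Mg_\omega^\sharp,g_\theta\rangle$. At $\sigma=\overline{\sigma_j}$, the form $Q^\sharp=Q+2\ii T^\top KT$ has a null vector $u\ne0$, whereas $Q$ is invertible. Thus $KTu\ne0$ and $Tu=-2\ii\wt MKTu$. By \eqref{eq:K}, the function $f(\theta):=\langle u,g_\theta\rangle$ is nonzero and satisfies $\mathcal Bf=-f$. Hence $\|\mathcal B(\overline{\sigma_j})\|\ge1$.

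Let $r:=L\tau_j^{3/2}$, with $L$ large and $\delta_0$ so small that $r\le\tau_j/2$. Suppose that $\|\mathcal B\|\le1/2$ on the real interval $[-\tau_j-r,-\tau_j+r]$. On the upper half-disc over this interval, $(\|\mathcal B\|-1/2)_+$ is subharmonic, and it is at most $C\tau_j^{3/2}/\Im\sigma$ by Proposition \ref{prop:est}(2). By \eqref{eq:cusp}, $\gamma_j<r/2$. So Lemma \ref{lem:domar}(1) gives $\|\mathcal B(\overline{\sigma_j})\|\le1/2+C/L$, which is a contradiction.

Thus $\|\mathcal B\|>1/2$ at a point of the interval. At real frequencies $K$ is a real operator, so $\int|\langle\psi,\overline{g_\omega}\rangle|^2d\omega=\int|\langle\psi,g_\omega\rangle|^2d\omega$ for every $\psi$. Take $\psi=\wt Mg_\theta$ and use \eqref{eq:farM}. It follows that the Hilbert--Schmidt norm of $\mathcal B$ equals $2\varkappa|c_d|^{-1}\|u_\eps^\infty-U^\infty\|_{L^2}$. This proves (4). \hfill$\square$

\subsection{Proof of Theorem \ref{thm:bubble}: bubbly crystals}

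Both statements are local in $E$. Let $E$ vary in the disc of radius $9\rho$ about a point $E_0>0$, where $\rho$ is so small that Lemma \ref{lem:ext} applies. Constants may depend on $E_0$. With the new functional $\Gamma_Y$, put
\[
V:=H_0^1(B),\qquad a(u,v):=\int_BA^{\rm b}_\eps\nabla u\cdot\nabla v,\qquad\sigma:=-\eps^2/E .
\]
Then $h(\sigma)$ is comparable to $\eps$, $\Im\sigma=\eps^2\Im E/|E|^2$, and $\vartheta(\sigma)\ge c|\Im E|$.

\emph{Step 1. The reduction.} Lemma \ref{lem:basic} holds with the same proof, because $\Gamma_Y1\ne0$ and $\psi_1$ can be chosen constant on $D$. Let $u'$ denote $u$ minus its mean on each bubble. The form of the scattering problem is $Q(u,v)=\wt a(u,v)+\sigma^{-1}\Gamma u\cdot\Gamma v$, where
\[
\wt a(u,v):=a(u,v)-E\int_{\Omega\setminus D_\eps}uv-\frac{E}{\eps^2}\int_{D_\eps}u'v'-\langle\mathcal Ru,v\rangle .
\]
Poincar\'e's inequality gives $\eps^{-2}\|u'\|^2_{L^2(D_\eps)}\le C\eps^2a(u,\overline u)$. Hence \eqref{eq:pert} holds, and $\Im\wt a(u,\overline u)\le0$ for $\Im E\ge0$. These are the only properties of $\wt a$ used in \eqref{eq:Cpert}, \eqref{eq:ImC} and Proposition \ref{prop:est}. In the variables $u=u_0+\wt Pc$, the form $Q$ is the direct sum of $\wt a|_{V_0}$ and $\wt\cC+\sigma^{-1}$. So Proposition \ref{prop:red} and \eqref{eq:farM} hold as well. Real resonances are excluded as before. Thus the resonances in the disc satisfy $0<-\Im E_j\le C\eps$.

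\emph{Step 2. The boundary layer.} All multipliers and explicit test functions in Section \ref{sec:layer} are constant on each inclusion. So the new term $\eps^{-2}\int_{D_\eps}\nabla u\cdot\nabla v$ in $a$ does not affect Lemmas \ref{lem:mass} and \ref{lem:local}. In the blow-up with $h=\eps$, the local energy bound forces every limit to be constant on each inclusion. For test functions with the same property, the new term vanishes. Hence the limit solves the modified problem \eqref{eq:half}. Steps 2--4 of the proof of Theorem \ref{thm:wall} are otherwise unchanged. Parts (1) and (2) of that theorem therefore hold for $\ell^{\rm b}$ and $\nu^{\rm b}_n$. The statement on the far-field pattern now follows from \eqref{eq:farM}, Proposition \ref{prop:est} and Lemma \ref{lem:domar}(2), as in Theorem \ref{thm:far}(2).

\emph{Step 3. The widths.} By Proposition \ref{prop:est}, Lemma \ref{lem:fact} applies to $\fs$, as a function of $E-E_0$, with $\alpha=C\eps$. Let $\mu_\eps$ be the measure with mass $\eps^{-1}|\Im E_j|$ at $\Re E_j$, for each resonance with $|E_j-E_0|<3\rho$. By the lemma, its total mass is bounded. Let $\mu$ be a weak limit along a subsequence.

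Fix $E$ with $|E-E_0|<\rho$ and $\Im E>0$. We compute the limit of $-(2\eps)^{-1}\log|\fs|$ in two ways. The first uses the factorization and $|\Im E_j|\le C\eps$. The second uses Proposition \ref{prop:est}(1) and Step 2, with $s=-1/E$. The result is
\[
\Im\int\frac{\mu(dy)}{y-E}+O(\Im E)=\Im\int_\pO W(x,E)\int\frac{1}{t^{-1}-E}\,\frac{\nu^{\rm b}_{\bn(x)}(dt)}t\,dS(x).
\]
Here $W(\cdot,E):=\varkappa\int g_\omega g_\omega^\sharp\,d\omega$ is the holomorphic extension of \eqref{eq:W}, with values in $L^1(\pO)$.

The part of the right-hand integral with $|t^{-1}-E_0|\ge2\rho$ is holomorphic in $E$ and real for real $E$. So it contributes $O(\Im E)$. For the same reason, we may replace $W(x,E)$ by $W(x,1/t)$ in the remaining part. The Stieltjes inversion formula now identifies $\mu$ on $(E_0-\rho,E_0+\rho)$ with the measure in the theorem. A partition of unity completes the proof. \hfill$\square$

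\section{Concluding remark}\label{sec:concl}

Near a pole of the effective permeability, the positions of the resonances are governed by the bulk of the crystal, whereas their widths and the scattered wave are governed by its surface. Several questions remain open. Our results concern sums of widths, and they give no lower bound for an individual width. The limits in Section \ref{sec:layer} come without a rate. Finally, we have not treated the eigenvalues with $\beta=0$, for which \eqref{eq:basic} fails.

\appendix

\section{Holomorphic functions in a half-disc}\label{app:A}

We write $\DD_r:=\{|\sigma|<r\}$ and $\DD_r^+:=\DD_r\cap\{\Im\sigma>0\}$.

\begin{lemma}\label{lem:domar}
\begin{enumerate}
\item Let $v\ge0$ be continuous on $\overline{\DD_r^+}$ and subharmonic inside. If $v=0$ on the diameter and $v\le\alpha/\Im\sigma$, then $v\le C\alpha/r$ in $\DD^+_{r/2}$.
\item Let $f_i$ be holomorphic in $\DD_r^+$, with $|f_i|\le\alpha/\Im\sigma$. Then the boundary values of $f_i$ exist and form a bounded set of distributions on $(-r,r)$. They tend to zero if $f_i\to0$ pointwise.
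\end{enumerate}
\end{lemma}

\begin{proof}
(1) By scaling, let $r=\alpha=1$. Extended by zero, $v$ is subharmonic in $\DD_1$, and $\int v^{1/2}\le C$. Let $F:=\sup(1-|\sigma|)^4v(\sigma)$, which is finite. The mean value inequality on the disc of radius $(1-|\sigma|)/2$ about $\sigma$ gives $v(\sigma)\le C(1-|\sigma|)^{-4}F^{1/2}\int v^{1/2}$. Thus $F\le CF^{1/2}$.

(2) Let $F_i''=f_i$, with $F_i=F_i'=0$ at $\ii r/2$. Then $|F_i'|\le C(1+|\log\Im\sigma|)$, so the $F_i$ are bounded and equicontinuous up to the diameter. If $f_i\to0$ pointwise, then $F_i\to0$ uniformly. It remains to differentiate twice in the sense of distributions.
\end{proof}

\begin{lemma}\label{lem:fact}
Let $\fs$ be holomorphic near $\overline{\DD_{8\rho}^+}$, with $|\fs|=1$ on the diameter. Assume that $\log|\fs|\le\alpha/\Im\sigma$ and $\log|\fs(\ii\rho)|\ge-\alpha$. Let $w_j$ be the zeros of $\fs$ in $\DD^+_{3\rho}$. Then
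\[
\sum_j\Im w_j\le C\alpha,\qquad\fs(\sigma)=e^{\ii G(\sigma)}\prod_j\frac{\sigma-w_j}{\sigma-\overline{w_j}},\qquad|G'|\le C\alpha\ \text{ in }\DD_\rho,
\]
where $G$ is holomorphic in $\DD_{3\rho}$ and real on the real axis, and $C$ depends only on $\rho$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:domar}(1), applied to $(\log|\fs|)_+$, gives $\log|\fs|\le C\alpha$ in $\DD^+_{4\rho}$. Put
\[
B_j(\sigma):=\frac{\sigma-w_j}{\sigma-\overline{w_j}}\cdot\frac{16\rho^2-w_j\sigma}{16\rho^2-\overline{w_j}\sigma},\qquad f:=\frac{\fs}{\prod_jB_j}.
\]
The function $-\log|B_j|$ is the Green function of $\DD^+_{4\rho}$ with pole $w_j$. By the maximum principle, $\log|f|\le C\alpha$ in $\DD^+_{4\rho}$. By Hopf's lemma, $-\log|B_j(\ii\rho)|\ge c\Im w_j$. Evaluating $f$ at $\ii\rho$ gives $\sum\Im w_j\le C\alpha$.

The function $\log|f|$ is harmonic in $\DD_{3\rho}^+$, vanishes on the diameter, and is at least $-\alpha$ at $\ii\rho$. So the integral of $|\log|f||$ against the harmonic measure of $\DD^+_{5\rho/2}$ at $\ii\rho$ is at most $C\alpha$. On the circular arc, the harmonic measure at any point of $\DD_{2\rho}^+$ is at most $C$ times this one. Hence $|\log|f||\le C\alpha$ in $\DD^+_{2\rho}$. By reflection, $f$ extends to $\DD_{3\rho}$ without zeros, and $|f'/f|\le C\alpha$ in $\DD_\rho$. Finally, the second factor of $B_j$ is unimodular on the real axis, and its logarithmic derivative is $O(\Im w_j)$ in $\DD_\rho$.
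\end{proof}

\section{The phase of a dissipative matrix}\label{app:B}

Let $Z=A+\ii A'$ be invertible, with $A$ and $A'$ Hermitian and $A'\ge0$. Its eigenvalues have arguments in $[0,\pi]$. Let $\pi\Theta(Z)$ be the sum of these arguments. It is a continuous branch of $\arg\det Z$ on the set of such matrices.

\begin{lemma}\label{lem:theta}
Let $x_i$ be the eigenvalues of $A$, and let $\eta>2\tr A'$. Then
\[
\#\{i:x_i\le-\eta\}-\frac{\tr A'}\eta\le\Theta(Z)\le\#\{i:x_i<\eta\}+\frac{\tr A'}\eta .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $A'>0$. Along a path of such matrices, $\pi\dot\Theta=\Im\tr(Z^{-1}\dot Z)$. The imaginary part of $Z^{-1}$ is negative, so $\Theta$ decreases when $A$ increases. Define $A_\pm$ by moving the eigenvalues of $A$ that lie in $(-\eta,\eta)$ to $\pm\eta$. Then
\[
\Theta(A_++\ii A')\le\Theta(Z)\le\Theta(A_-+\ii A').
\]
For $0\le t\le1$ we have $\|(A_\pm+\ii tA')^{-1}\|\le2/\eta$. Integrating in $t$ gives $|\Theta(A_\pm+\ii A')-\Theta(A_\pm)|\le2\tr A'/(\pi\eta)$. Finally, $\Theta(A_\pm)$ is the number of negative eigenvalues of $A_\pm$.
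\end{proof}

\end{document}
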